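# Heisenberg Scaling in Short-Range Interacting Fermi Gases at Every Filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a doped Fermi gas with nearest-neighbor XY exchange can have Heisenberg-scaling quantum Fisher information (QFI) in its ground state. The gas is a three-dimensional array of strongly repulsive $tUJ$ chains, coupled to each other only by exchange. For every density, every nonzero ratio of interchain to intrachain exchange up to one, and sufficiently small $J/t$, the QFI of $N$ fermions is at least $10^{-5}(J/t)^2N^2$ in the thermodynamic limit. Equivalently, the gas has easy-plane long-range order. No coupling is tuned with $N$.

---

Entanglement can reduce the phase uncertainty of an atom interferometer from $N^{-1/2}$ to $N^{-1}$. The corresponding QFI then grows as $N^2$, the largest possible rate [1]. It is natural to ask whether a gas of mobile atoms with only short-range forces can reach this rate in its ground state.

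Lucchesi and Chiofalo [2] studied this question for the one-dimensional $tUJ$ model. Their simulations show a superlinear QFI, fitted by $N^\gamma$, in an XY-ferromagnetic phase and in a cluster phase. In the solvable limit of one fermion per site and $U=\infty$, the exponent is $\gamma=3/2$ [3].

The value $\gamma=2$ is known in other settings. It occurs for Dicke states in the degenerate multiplet of an isotropic ferromagnet [4], and it follows from easy-plane long-range order [5,6]. Proving such order is the hard part. Infrared bounds give it for localized XY spins [7,8]. For fermions, antiferromagnetic order has been proved in a $\pi$-flux model with added exchange [9] and, recently, in the strongly coupled Hubbard model [10]. These results concern half filling. Mobile holes destroy reflection positivity in the direction of motion, and we know of no earlier proof of easy-plane order for a nearest-neighbor Fermi gas at arbitrary density.

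In this Letter we give such a proof. We place the chains of Ref. [2] side by side and let the same exchange act between them. This gives $\gamma=2$ at every filling. Complete proofs are in the Supplemental Material.

***The model.*** Sites are pairs $u=(i,r)$. Here $i=1,\dots,\ell$ runs along an open chain, and $r\in(\mathbb Z/L\mathbb Z)^2$ labels the chain, with $L$ even. Each chain holds $M=\lfloor n\ell\rfloor$ spin-½ fermions, with $0<n<1$, so $N=ML^2$. The filling of Ref. [2] is $\nu=n/2$. We take $U=\infty$, which forbids double occupancy. With $Y_{uv}=s^x_us^x_v+s^y_us^y_v$,

$$
H=-t\sum_{i,r,\tau}\big(c^\dagger_{i,r,\tau}c_{i+1,r,\tau}+{\rm h.c.}\big)-J\sum_{i,r}Y_{(i,r),(i+1,r)}-gJ\sum_{i,\langle rr'\rangle}Y_{(i,r),(i,r')},
\tag{1}
$$

where $t,J>0$ and $0<g\le1$. Each chain is the model of Ref. [2] with ferromagnetic exchange coefficient $-J/2$. Lattices with hopping in one direction and exchange in all are known as mixed-dimensional [11].

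***Quantum phase.*** We work at small $J/t$, the regime of the XY-ferromagnet. The charge in each chain is then locally close to a spinless Fermi sea of density $n$, and does not form clusters. The spins ride on the ordered sequence of particles [12].

This motion favors order. The number of particles to the left of a site fluctuates without bound in a Fermi sea. A spin therefore couples to many consecutive spins of each neighboring chain. We show that this effect overcomes the infrared fluctuations transverse to the chains, and orders every slab of a fixed thickness.

The slabs must also align with each other, and no infrared bound is available in that direction. We use instead the absence of a sign problem. The order parameters of the slabs are matrices with nonnegative entries. If two of them are roughly aligned in all low-energy states, positivity forces them to be closely aligned. The error can thus be reset at each length scale. Positivity and filtered low-energy states are also used to carry order across scales in Ref. [10], through bounds on spin currents. Our argument uses the supports of nonnegative vectors.

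***Quantum Fisher information.*** Let $S^\alpha=\sum_us^\alpha_u$. For a pure state with definite $S^z$, the QFI for rotations about the $x$ axis is

$$
F=4\langle (S^x)^2\rangle=\|S^-\psi\|^2+\|S^+\psi\|^2\le N^2 .
\tag{2}
$$

Thus $F/N^2$ is also the order parameter of the easy-plane ferromagnet.

***Results on the QFI.***

**Theorem.** *For every $n\in(0,1)$ and $g\in(0,1]$ there is $\kappa>0$ with the following property. If $0<J/t\le\kappa$, there is $L_0$ such that, for all even $L\ge L_0$ and all $L_0\le\ell\le L^{13/12}$, every ground state of (1) with definite $S^z$ satisfies*

$$
F\ \ge\ 10^{-5}\,(J/t)^2\,N^2 .
\tag{3}
$$

The allowed shapes include cubes and all large boxes of fixed aspect ratio. The exponent in (3) is optimal by (2). A state of $V$ sites that factorizes into groups of at most $k$ sites has $F\le kV$ [13]. The entanglement therefore extends over a finite fraction of the array.

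***Metrology implementations.*** The second-moment readout proposed in Ref. [2], following Ref. [14], attains (3). Let $S^z\psi=m_0\psi$, rotate by $\theta$, and measure $O=(S^z-m_0)^2$. Since $S^x$ changes $S^z$ by $\pm1$, both $\langle O\rangle$ and ${\rm Var}\,O$ equal $\theta^2F/4+O(\theta^4)$. Hence $|\partial_\theta\langle O\rangle|^2/{\rm Var}\,O\to F$ as $\theta\to0$, as expected for a state in a single symmetry sector [6]. With ideal detection, the phase uncertainty is $O(1/N)$.

***Conclusions.*** An exchange between chains, in any fixed proportion $g$ to the exchange along them, gives the doped XY-ferromagnet Heisenberg scaling once $J/t$ is small. The theorem does not cover a single chain, finite $U$, or the cluster phase. The proof gives no practical values for $\kappa$ and $L_0$.

---

# Supplemental Material

## I. Positivity

Set $t=1$ and assume $J\le1/2$. Let $E$ be the ground energy with $M$ particles per chain, and put
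$$\mathcal E(\Psi)=\langle\Psi,(H-E)\Psi\rangle .$$

Order the creation operators by chain and then by position. No fermion can pass another. In the resulting configuration basis, $H$ is a nearest-neighbor Hamiltonian on three-state sites, with nonpositive off-diagonal entries. The operators $s^\pm_u$ have nonnegative entries. Inequalities, moduli and minima of vectors refer to this basis.

A chain can also be viewed as $M$ spinless fermions together with $M$ spins $\sigma_1,\dots,\sigma_M$ [12]. Hopping acts only on the fermions. We have $s_i^\alpha=n_i\sigma^\alpha_{k(i)}$, where $k(i)$ counts the particles at sites $\le i$.

Consider a box, meaning an interval times a connected set of chains, in which every chain holds a particle. Any two of its configurations with the same particle numbers and the same $S^z$ are *linked* by terms of $H$ inside the box. Indeed, consecutive particles of one chain, or the first particles of neighboring chains, can be brought together and their spins exchanged.

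By Perron–Frobenius, each $S^z$ sector has a unique lowest vector $\varphi>0$, with energy $E'\ge E$. In that sector,
$$
\mathcal E(w\varphi)=\tfrac12\sum_{\eta\ne\eta'}|H_{\eta\eta'}|\varphi_\eta\varphi_{\eta'}|w_\eta-w_{\eta'}|^2+(E'-E)\|w\varphi\|^2 .
$$
So a positively homogeneous $\Lambda$-Lipschitz map $G$, applied to components, satisfies
$$
\mathcal E(G(\Psi,\Psi'))\le\Lambda^2\,[\mathcal E(\Psi)+\mathcal E(\Psi')].
\tag{S1}
$$

**Lemma 1.** *Let $\alpha,\beta$ be linked configurations of a box, and let $\xi$ denote the exterior configuration. For $\Phi\ge0$ with $\|\Phi\|\le1$,*
$$
\sum_{\xi:\ \Phi(\alpha,\xi)=0}\Phi(\beta,\xi)^2\to0\qquad\text{as }\mathcal E(\Phi)\to0,
$$
*at a rate depending only on the couplings and the size of the box.*

*Proof.* Suppose first that one term of $H$ links $\alpha$ and $\beta$. Let $\mathcal U$ be the permutation interchanging them, and take $\mathcal E(\Phi)^{1/2}\le\theta\le1$. Since $\mathcal U$ is local, $\Psi=\Phi+{\rm i}\theta\,\mathcal U\Phi$ has $\mathcal E(\Psi)\le C\theta^2$. Also,
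$$
0\le\mathcal E(|\Psi|)=\mathcal E(\Psi)-\sum_{\eta\neq\eta'}|H_{\eta\eta'}|\big(|\Psi_\eta\Psi_{\eta'}|-{\rm Re}\,\bar\Psi_\eta\Psi_{\eta'}\big).
$$
Every bracket is nonnegative. Write $p=\Phi(\beta,\xi)$ and $q=\Phi(\alpha,\xi)$. The bracket for this pair is at least $\theta p^2-2pq$, which is at least $\theta p^2/2$ when $q\le\theta p/4$. So those $\xi$ have $\sum p^2\le C\theta$. For every set $\mathcal S$ we obtain
$$
\sum_{\xi\in\mathcal S}\Phi(\beta,\xi)^2\le C\theta+16\,\theta^{-2}\sum_{\xi\in\mathcal S}\Phi(\alpha,\xi)^2 .
$$
In general, take $\mathcal S=\{\xi:\Phi(\alpha,\xi)=0\}$. Iterate this inequality along a path from $\alpha$ to $\beta$, replacing $\theta$ by $\theta^{1/3}$ at each step. ∎

## II. Infrared bound across the chains

Put $b=\lceil J^{-2}\rceil$. On a block of $3b$ consecutive sites, let $f=1$ on the middle third $W$, and let $f$ fall to zero with slope $1/b$ on each side. Then $\|\nabla f\|^2\le J\|f\|^2$. Define
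$$A_r=\sum_if(i)s^-_{i,r}.$$
Let $A^R_r$ be its average over an $R\times R$ square of chains with corner $r$, and let $\bar A$ be its average over all chains.

**Lemma 2.** *For $\|\Psi\|\le1$ and $1\le R\le L$, with an absolute constant $C$,*
$$
L^{-2}\sum_r\|(A^R_r-\bar A)\Psi\|^2\le\frac{Cb}{g}\Big[R^{-2/3}+\frac{\log L}{J}\,\mathcal E(\Psi)\Big].
\tag{S2}
$$

*Proof.* We use Gaussian domination [7, Theorem 4.2; 8]. If $B_r$ and $Z^\alpha_r$ are copies of real symmetric matrices on an even torus, then the ground energy of
$$\sum_rB_r+\sum_{\langle rr'\rangle,\alpha}\big(Z_r^\alpha-Z_{r'}^\alpha-h^\alpha_{rr'}\big)^2$$
is smallest at $h=0$, among real $h$. After a global rotation taking $s^y$ to $s^z$, (1) has this form, with a whole chain at each site of the torus.

Let $\phi$ be a normalized real eigenfunction of the torus Laplacian, with eigenvalue $\lambda>0$. Put $X=\|f\|^{-1}\sum_{i,r}f(i)\phi(r)s^x_{i,r}$. Taking $h$ proportional to the gradient of $f\phi$ gives
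$$
yX\le\frac{H-E}{gJ\lambda}+\frac{y^2}{2}\qquad(y\in\mathbb R).
\tag{S3}
$$
Direct commutation gives $\|[X,[X,H]]\|\le3J+\|\nabla f\|^2/(4\|f\|^2)\le4J$.

Take $\Psi$ normalized, and measure $X$ with Gaussian error of variance $v$. On average this measurement applies $e^{{\rm i}sX}$, with $s$ centered Gaussian of variance $1/(4v)$. It thus raises the energy by at most $J/(2v)$. Apply (S3) to the state left by outcome $y$, and average over $y$:
$$
\langle X^2\rangle\le\frac{\mathcal E(\Psi)+J/(2v)}{gJ\lambda}+\frac{\langle X^2\rangle+v}{2}.
$$
The choice $v=(g\lambda)^{-1/2}$ yields
$$\langle X^2\rangle\le \frac{2}{\sqrt{g\lambda}}+\frac{2\mathcal E(\Psi)}{gJ\lambda}.$$
The same holds for $s^y$.

Now sum over transverse momenta $q\neq0$. We have $L^{-2}\sum_q\lambda_q^{-1}\le C\log L$ and $L^{-2}\sum_q\lambda_q^{-3/4}\le C$. The multiplier $\hat w$ of the square average obeys $|\hat w|\le1$ and $L^{-2}\sum_q|\hat w|^2=R^{-2}$. Hölder's inequality gives $L^{-2}\sum_{q\ne0}|\hat w|^2\lambda_q^{-1/2}\le CR^{-2/3}$, which proves (S2). ∎

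## III. The local state of the chains

In this section $\Psi$ is any unit vector with $\mathcal E(\Psi)\le1$. Brackets $\langle\cdot\rangle$ include an average over chains.

For an interval $I$ of length $B$ in a chain, let $\rho_I$ be its particle density and $T_I$ its internal hopping. The Fermi sea minimizes $T_I$ at fixed $\rho_I$. Its energy is $Be(\rho_I)+O(1)$, where $e(\rho)=-(2/\pi)\sin\pi\rho$.

### A. Density and kinetic energy

**Lemma 3.** *If $\ell\ge10B^2$ and $\chi$ is the indicator of any set of values of $\rho_I$, then, with an absolute constant $C$,*
$$
\big\langle\chi\,[\,T_I-Be(\rho_I)+B|\rho_I-n|^3\,]\big\rangle\le C+CJB\langle\chi\rangle .
\tag{S4}
$$

*Proof.* Let $I'$ be a disjoint interval of the same length. Measure $\rho_I$ and $\rho_{I'}$ in every chain. In the chains where $\chi=1$, replace the contents of $I$ and $I'$ by two Fermi seas that share the particles as evenly as possible.

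Hopping across the ends changes the energy by $O(1)$ per chain. Exchange changes it by $O(JB)$ per replaced chain. With $\bar\rho=(\rho+\rho')/2$,
$$
e(\rho)+e(\rho')-2e(\bar\rho)=\tfrac4\pi\sin(\pi\bar\rho)\big[1-\cos\tfrac\pi2(\rho-\rho')\big]\ge|\rho-\rho'|^3 .
$$
The new energy is at least $E$. This proves (S4) with $\rho_{I'}$ in place of $n$.

Average over disjoint intervals $I'$ that cover all but at most $3B$ sites. Their mean density is $n+O(B/\ell)$ in every configuration, so convexity finishes the proof. ∎

Taking $\chi=1_{\rho_I=0}$ shows that, for $J$ small compared with $n^3$,
$$
\langle1_{\rho_I=0}\rangle\le C/(n^3B).
\tag{S5}
$$

Below, $o(1)$ refers to $J\to0$, uniformly in $\Psi$, $W$, $L$ and $\ell\ge10b^2$. Taking $I=W$ and $\chi=1$ gives $\langle|\rho_W-n|\rangle=o(1)$ and $\langle T_W\rangle/b=e(n)+o(1)$.

The momentum distribution of the spinless fermions in $W$, normalized per site, lies between 0 and 1. Its mass and energy approach those of the Fermi sea, so it tends in $L^1$ to $1_{[-\pi n,\pi n]}$. Let $P$ be the corresponding projection on $\ell^2(\mathbb Z)$. A fermionic state whose one-body matrix is a projection is the associated Fermi sea. Therefore:

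**(FS)** *Every fixed local observable of the spinless fermions, averaged over chains and over positions in $W$, tends to its Fermi-sea value.*

### B. Fluctuating particle labels

**Lemma 4.** *Let $p_i$ be $n_i$ or $n_in_{i+1}$. Let $O_i(k)$ be operators of norm at most one, acting on the spins of the given chain and on the other chains. For fixed $j$,*
$$
b^{-1}\sum_{i\in W}\big|\big\langle p_i\,[O_i(k(i)+j)-O_i(k(i))]\big\rangle\big|=o(1).
$$

*Proof.* The compression $P_-$ of $P$ to the sites $i<0$ is a Toeplitz operator with a real symbol. Its spectrum is the interval between the essential extrema of the symbol [15], here $[0,1]$. So there is a weakly null sequence of unit vectors $u$, supported in $i<0$, with $(P_--\frac12)u\to0$.

Put $v=2\cdot1_{i\ge0}Pu$. Then $v$ is weakly null, $\|v\|\to1$, and
$$u+v-2Pu\to0,\qquad u-v-2(1-P)u\to0 .$$
Fix an integer $h$ and $\epsilon>0$. By truncation we find unit vectors $u_1,\dots,u_h$ in $i<0$ and $v_1,\dots,v_h$ in $i>1$, with disjoint finite supports and the following property. Each $(u_a+v_a)/\sqrt2$ is within $\epsilon$ of ${\rm Ran}\,P$, and each $(u_a-v_a)/\sqrt2$ is within $\epsilon$ of ${\rm Ker}\,P$.

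Translate these modes to site $i$. Let $\Pi_i$ project onto states in which all the sum modes are filled and all the difference modes are empty. By (FS), the average of $\langle1-\Pi_i\rangle$ is at most $2h\epsilon^2+o(1)$.

On the range of $\Pi_i$, these $2h$ modes factor off. They contribute an independent binomial$(h,\frac12)$ variable to $k(i)$, and they do not enter $p_i$. Shifting this variable by $j$ changes its law by $O(j/\sqrt h)$ in total variation. The quantity in the lemma is thus at most $Cj/\sqrt h+C\sqrt h\,\epsilon+o(1)$. Let $J\to0$, then $\epsilon\to0$, then $h\to\infty$. ∎

### C. Correlation between neighboring chains

Let $G_\parallel$ and $G_\perp$ be the mean values of $Y_{uv}$ on the intrachain and interchain bonds of the slab $W$.

**Lemma 5.** *There is $G_0=G_0(n,g)>0$ such that $G_\perp\ge G_0-o(1)$.*

*Proof.* Put $y_k=\sigma^x_k\sigma^x_{k+1}+\sigma^y_k\sigma^y_{k+1}$. By the free-fermion solution, the sum of $w$ consecutive $y_k$ has largest eigenvalue $w/\pi+O(1)$.

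Let $p\le n^2$ be the Fermi-sea value of $n_in_{i+1}$. The intrachain bond operator is $n_in_{i+1}y_{k(i)}$. By Lemma 4 we may replace $y_k$ by its average over $w$ consecutive labels, for any fixed $w$. Hence
$$
G_\parallel\le p/\pi+o(1).
\tag{S6}
$$

We next construct a trial spin state. Let $\chi_0$ be the ground state of the open ferromagnetic XX chain of even length $R$, and put $V=\|S^x\chi_0\|^2$. Its correlations are nonnegative. In the bulk they converge to those of the infinite chain, which decay as the inverse square root of distance [3]. Hence $V/R\to\infty$.

The state $(\chi_0+V^{-1/2}S^x\chi_0)/\sqrt2$ has $\langle S^x\rangle=\sqrt V$. By the double-commutator identity, its excess energy is $O(R/V)=O(1)$ [16]. Concatenate such blocks with a random offset. This gives a translation-invariant spin state with
$$\langle\sigma^x\rangle=\mu=\sqrt V/R,\qquad\langle\sigma^y\rangle=0,\qquad\langle y_k\rangle\ge1/\pi-C/R .$$
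Fix $R$ so large that $C/R\le g\mu^2$.

Now measure $\rho_W$ in each chain of $\Psi$. Replace the contents of $W$ by the Fermi sea of that density, carrying this spin state, independently in each chain. Kinetic and boundary terms increase by at most $O(1)$ per chain, which is $o(Jb)$.

The new state also obeys (FS). Its density profile is $\rho_W+O(1/d)$ at distance $d$ from the ends of $W$. Its energy is at least $E$, so
$$
G_\parallel+2gG_\perp\ge p\,(1/\pi-g\mu^2)+2gn^2\mu^2-o(1).
$$
Together with (S6), this proves the lemma with $G_0=n^2\mu^2/2$. ∎

## IV. Order and separation in slabs

Divide the chains into $\mathcal N=\lfloor\ell/3b\rfloor$ consecutive blocks. Let $m_a=\bar A/(3b)$ for block $a$. These are contractions with nonnegative entries. We use two properties of a pair $a,a'$.

**Order, ${\rm O}(c,K)$.** For all $\Phi\ge0$,
$$\langle m_a\Phi,m_{a'}\Phi\rangle\ge c\|\Phi\|^2-K\mathcal E(\Phi).$$

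**Separation, ${\rm S}(\epsilon,K)$.** For all $\Phi,\Phi'\ge0$ with disjoint supports and norms at most one,
$$\langle m_a\Phi,m_{a'}\Phi'\rangle\le\epsilon+\sqrt{K[\mathcal E(\Phi)+\mathcal E(\Phi')]}.$$

**Lemma 6.** *For $J\le\kappa(n,g)$ and $\ell\ge10b^2$, ${\rm O}(1/(9b),\,J^{-1}\log L)$ holds for $a=a'$.*

*Proof.* It suffices to treat unit vectors $\Phi\ge0$ with $\mathcal E(\Phi)\le J/\log L$. For neighboring chains $r,r'$ and a fixed integer $w$, consider
$$
\sum_{i\in W}\sum_{j=0}^{w-1}n_{i,r}\,\sigma^+_{k(i)+j,\,r}\;s^-_{i,r'},
$$
where $\sigma_k^+=0$ for $k>M$. For $j=0$ the terms are $s^+_{i,r}s^-_{i,r'}$. By Lemmas 4 and 5, the expectation of the whole sum, averaged over neighboring pairs, is at least $wb\,(G_0-o(1))$.

In any configuration, at most $w^2$ terms involve a particle outside $W$. The others are distinct terms of $A_r^\dagger A_{r'}$, all of whose terms have nonnegative expectation. By Cauchy–Schwarz,
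$$
L^{-2}\sum_r\|A_r\Phi\|^2\ge wb\,(G_0-o(1))-w^2 .
$$
By Lemma 2 with $R=1$, the left side is at most $\|\bar A\Phi\|^2+2Cb/g$. Choose $w$ with $wG_0/2\ge2C/g+1$, and then take $J$ small. This gives $\|\bar A\Phi\|^2\ge b$. ∎

From now on, $n$, $g$ and $J\le\kappa$ are fixed.

**Lemma 7.** *For every $\epsilon>0$ there is $C_\epsilon$ such that ${\rm S}(\epsilon,C_\epsilon\log L)$ holds for $|a-a'|\le1$, whenever $L$ and $\ell$ are large.*

*Proof.* It suffices to bound the overlap by $\epsilon$ when both energies are at most $\tau/\log L$, for some $\tau>0$.

Replace $m_a$ and $m_{a'}$ by their averages over the same $R\times R$ square, and average over the position of the square. By Lemma 2 and Cauchy–Schwarz, the error is at most $C(R^{-2/3}+\tau)$.

What remains is a nonnegative combination, of total weight at most one, of terms $\langle\Phi,s^+_us^-_v\Phi'\rangle$. Both sites lie in a box formed by the square and an interval $I$ of length $B$ containing the two blocks. Terms with $u=v$ vanish.

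By (S5), configurations in which some chain of the box is empty contribute at most $CR\,(B^{-1}+\tau)^{1/2}$ on average.

For any other configuration $\alpha$, exchanging the two spins gives a linked configuration $\beta$. Disjointness of the supports implies
$$
\sum_\xi\Phi(\beta,\xi)\Phi'(\alpha,\xi)\le\Big[\sum_{\xi:\ \Phi(\alpha,\xi)=0}\Phi(\beta,\xi)^2\Big]^{1/2}.
$$
This tends to zero with $\tau$ by Lemma 1, and there are finitely many $\alpha$. Choose $R$ large, then $B$ large, then $\tau$ small. ∎

## V. Alignment along the chains

Call a family of contractions $m_a$ with nonnegative entries *$\delta$-collective* if, for all $X,X'$ among the $m_a$ and $m_a^\dagger$,
$$
\|[X,H]\|\le10,\qquad\|[X,X']\|\le\delta,\qquad\|[X,[X',H]]\|\le\delta .
$$
Operators $\sum_u\alpha_us_u^-$ with $\alpha_u\ge0$ and $\sum_u\alpha_u\le1$ have this property, with $\delta$ a constant times the largest coefficient.

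Such operators cost little energy. For Hermitian $X$,
$$
\mathcal E(e^{{\rm i}X}\Psi)+\mathcal E(e^{-{\rm i}X}\Psi)\le2\mathcal E(\Psi)+\|[X,[X,H]]\|\,\|\Psi\|^2 .
$$
For $\|\Psi\|\le1$ and any fixed Hermitian polynomial $X$ in the $m_a,m_a^\dagger$, this gives
$$
\mathcal E(\sin(X)\Psi)\le\mathcal E(\Psi)+C_X\delta,\qquad
\mathcal E(m_a\Psi),\ \mathcal E(m_a^\dagger\Psi)\le C[\mathcal E(\Psi)+\delta].
\tag{S7}
$$
For the second bound, write each Hermitian part of $m_a$ as a Fourier integral of its exponentials, using a smooth compactly supported function equal to the identity on $[-1,1]$.

**Proposition.** *For $c,\epsilon'\in(0,1]$ there are $\epsilon,\eta,C'>0$ with the following property. Suppose a $\delta$-collective family satisfies ${\rm O}(c,K)$ for $a=a'$ and ${\rm S}(\epsilon,K)$ for $|a-a'|\le1$, with $K\ge1$. If $d\ge1$ and $Kd^{5/2}\delta\le\eta$, then*
$$
{\rm O}(c/16,\,C'Kd^{5/2})\quad\text{and}\quad{\rm S}(\epsilon',\,C'Kd^{5/2})
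$$
*hold for all $|a-a'|\le d$.*

*Proof.* In this proof, $C$ and $C_*$ depend only on $c$.

**Step 0: supports are almost invariant.** Let $\Phi\ge0$ with $\|\Phi\|\le1$, and put $y=m_a^\dagger m_a\Phi$. The vectors $\Phi_1=(\Phi-\epsilon y)_+$ and $\Phi_2=(y-\Phi/\epsilon)_+$ have disjoint supports. By (S1) and (S7), their energies are at most $C\epsilon^{-2}[\mathcal E(\Phi)+\delta]$. Since $\|\Phi-\Phi_1\|\le\epsilon$, separation gives
$$
\|\Phi_2\|^2\le\langle m_a\Phi_2,m_a\Phi\rangle\le2\epsilon+C\epsilon^{-1}\sqrt{K[\mathcal E(\Phi)+\delta]} .
$$
Where $\Phi=0$ we have $\Phi_2=y$. With $K_0=C\epsilon^{-3}K\ge K$, it follows that
$$
\|1_{\Phi=0}\,m_a^\dagger m_a\Phi\|\le2\sqrt\epsilon+\sqrt{K_0[\mathcal E(\Phi)+\delta]} .
\tag{S8}
$$

Let $D$ be a large integer, chosen below, and put $K_j=K_0D^{5j/2}$. We prove by induction, as long as $K_j\delta$ is small enough, that
$$
{\rm S}(C_*\sqrt\epsilon,\ C_*^2K_j)\quad\text{holds for }|a-a'|\le D^j .
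\tag{S9}
$$
The case $j=0$ follows from the hypothesis.

**Step 1: separation controls phases.** Assume (S9). Take $|a-a'|\le D^j$ and $\|\Psi\|\le1$, with $s=\sqrt{K_j\mathcal E(\Psi)}\le1$. We claim
$$
\big|\langle m_a\Psi,m_{a'}\Psi\rangle-\langle m_a|\Psi|,m_{a'}|\Psi|\rangle\big|\le C\big[\sqrt\epsilon+s\log(e/s)\big].
\tag{S10}
$$

Write $\Psi=|\Psi|e^{{\rm i}\phi}$. Give each pair of configurations $(\xi,\xi')$ the weight $\omega=(m_a^\dagger m_{a'})_{\xi\xi'}|\Psi_\xi\Psi_{\xi'}|$. The total weight is at most one. Let $\Delta\in[-\pi,\pi]$ be the phase difference of the pair. The left side of (S10) is at most $\sum\omega|\Delta|$.

Apply (S9) to the positive and negative parts of $|\Psi|\cos(2^k\phi-\theta)$. By (S1), their energies are at most $4^k\mathcal E(\Psi)$. The average over $\theta$ of $(\cos\theta)_+(\cos(\theta+x))_-$ is at least $1/(4\pi)$ for $\pi/2\le|x|\le\pi$. Therefore
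$$
\omega\{\pi/2<2^k|\Delta|\le\pi\}\le\min\{1,\ C(\sqrt\epsilon+2^ks)\}.
$$
Multiply by $\pi2^{-k}$ and sum over $k\ge0$ to obtain (S10).

**Step 2: order at a larger distance.** Let $a_0,\dots,a_D$ have consecutive distances at most $D^j$. We claim that, if $K_j\delta$ is small enough, every unit vector with $K_j\mathcal E(\Psi)\le D^{-9/4}$ satisfies
$$
{\rm Re}\,\langle m_{a_0}\Psi,m_{a_D}\Psi\rangle\ge c/16 .
\tag{S11}
$$

Otherwise there is a sequence of counterexamples with $K_j\delta\to0$, for fixed $D$ and $\epsilon$. The commutators of the $m_{a_i}$ and their adjoints vanish along this sequence. By the spectral theorem for commuting normal contractions, their joint moments converge along a subsequence to those of random variables $z_0,\dots,z_D$ in the unit disk.

Apply (S10) and ${\rm O}(c,K)$ to $\sin(X)\Psi$ and its modulus, using (S7). Put $w_i=\bar z_iz_{i+1}$ and $\Gamma=C(\sqrt\epsilon+D^{-9/8}\log D)$. For $p=\sin^2X(z)$ we obtain
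$$
{\rm dist}\big(\mathbb E[p\,w_i],[0,\infty)\big)\le\Gamma,\qquad\mathbb E\big[p\,(c-|z_i|^2)\big]\le\Gamma .
$$
These bounds do not depend on the polynomial $X$. By approximation they hold for every measurable $p$ with values in $[0,1]$. Choosing indicators gives
$$
\mathbb P(|z_i|^2<c/2)\le2\Gamma/c,\qquad\mathbb E\big[|{\rm Im}\,w_i|+({\rm Re}\,w_i)_-\big]\le3\Gamma .
$$

Note that $|\arg w|\le\pi[|{\rm Im}\,w|+({\rm Re}\,w)_-]/|w|$. Hence, outside an event of probability $CD\Gamma$, all $|z_i|^2\ge c/2$ and $\sum_i|\arg w_i|\le\pi/3$. There ${\rm Re}\,\bar z_0z_D\ge c/4$.

Choose $D\ge16$ large, and then $\epsilon$ small, so that $CD\Gamma\le c/10$. Then $\mathbb E\,{\rm Re}\,\bar z_0z_D\ge c/8$, a contradiction. This proves (S11).

For vectors of higher energy, the overlap is still at least $-\|\Psi\|^2$. Since $2D^{9/4}\le D^{5/2}$, we get ${\rm O}(c/16,K_{j+1})$ at all distances up to $D^{j+1}$.

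**Step 3: order resets the separation error.** Let $|a-a'|\le D^{j+1}$, and let $\Phi,\Phi'$ be as in the definition of separation. Put
$$
\zeta=\min(m_a\Phi,\ m_{a'}\Phi'),\qquad\mathcal D=\mathcal E(\Phi)+\mathcal E(\Phi')+\delta .
$$
Then $\mathcal E(\zeta)\le C\mathcal D$. By Step 2 and one commutation, for $\delta\le c/32$,
$$
\langle m_a^\dagger\zeta,m_{a'}^\dagger\zeta\rangle\ge\tfrac c{32}\|\zeta\|^2-CK_{j+1}\mathcal D .
$$

On the other hand, $m_a^\dagger\zeta\le m_a^\dagger m_a\Phi$ and $m_{a'}^\dagger\zeta\le m_{a'}^\dagger m_{a'}\Phi'$. Every configuration has $\Phi=0$ or $\Phi'=0$. So (S8) gives
$$
\langle m_a^\dagger\zeta,m_{a'}^\dagger\zeta\rangle\le2\|\zeta\|\big(2\sqrt\epsilon+\sqrt{K_0\mathcal D}\big).
$$
The two bounds imply $\|\zeta\|\le C(\sqrt\epsilon+\sqrt{K_{j+1}\mathcal D})$.

Finally,
$$\langle m_a\Phi,m_{a'}\Phi'\rangle=\langle\zeta,\max(m_a\Phi,m_{a'}\Phi')\rangle\le2\|\zeta\|.$$
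If $K_{j+1}\delta\le\epsilon$, this is (S9) at level $j+1$. The constant $C_*$ obtained here depends only on $c$, and not on $D$, $\epsilon$ or $j$.

To finish, require $C_*\sqrt\epsilon\le\epsilon'$ and stop at the first $j\ge1$ with $D^j\ge d$. ∎

## VI. Proof of the theorem

We apply the Proposition twice. Put $c=1/(9b)$. Let $\epsilon_2$ be the value of $\epsilon$ that it supplies for $(c/16,1)$, and let $\epsilon_1$ be the value for $(c,\epsilon_2)$.

By Lemmas 6 and 7, the block operators $m_a$ satisfy its hypotheses with $\epsilon_1$, $K=C\log L$ and $\delta=CL^{-2}$. Take $d_1=\lceil L^{3/4}\rceil$. Since $Kd_1^{5/2}\delta\to0$, we obtain ${\rm O}(c/16,K')$ and ${\rm S}(\epsilon_2,K')$ at all distances up to $2d_1$, with
$$K'=CL^{15/8}\log L .$$

If $\mathcal N>2d_1$, group the blocks into consecutive sets of $d_1$, and average the $m_a$ over each complete set. These sets contain at least half the blocks, and there are at most $L^{1/3}$ of them. By averaging, the new operators satisfy the hypotheses of the Proposition with $c/16$, $\epsilon_2$, $K'$ and $\delta'=CL^{-11/4}$. Moreover,
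$$K'(L^{1/3})^{5/2}\delta'=CL^{-1/24}\log L\to0 .$$
So ${\rm O}(c/256,K'')$ holds, for some finite $K''$, for every pair of sets.

A ground state $\psi$ with definite $S^z$ is nonnegative up to a phase, and $\mathcal E(\psi)=0$. Whether or not the second application was needed, we conclude that
$$
\Big\|\sum_am_a\psi\Big\|^2\ge\frac{c}{256}\Big(\frac{\mathcal N}{2}\Big)^2 .
$$
Entrywise, $S^-\ge3bL^2\sum_am_a$. Using (2), $\mathcal N\ge\ell/(6b)$ and $b\le2J^{-2}$,
$$
F\ge\frac{bL^4\mathcal N^2}{1024}\ge\frac{J^2(\ell L^2)^2}{73728}\ge10^{-5}J^2N^2 .
$$
Restoring $t$ gives (3). ∎
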